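\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Bent strips in a magnetic field]{Existence of Bound States for Bent
Strips in a Uniform Magnetic Field of Any Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Exner and \v Seba~\cite{ES} and Goldstone and Jaffe~\cite{GJ} discovered that
bending a planar strip of constant width creates a bound state of the Dirichlet
Laplacian. The analogous problem for layers was studied by Duclos, Exner, and
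Krej\v{c}i\v{r}{\'\i}k~\cite{DEK}, and then by Lin and Lu~\cite{LL}, who
singled out the parabolicity of the base manifold as the property that makes
the variational argument work. These results concern a particle in zero
magnetic field. The purpose of this paper is to decide whether the bound state
of a bent strip survives a uniform magnetic field.

Let $\gamma:\R\to\R^2$ be a $C^{1,1}$ curve parametrized by arc length, with
unit normal $N$ and curvature $\kappa$. Let $a>0$ satisfy
$a\|\kappa\|_\infty<1$, and consider the map
\[
p:\Omega=\R\times(-a,a)\to\R^2,\qquad (s,t)\mapsto\gamma(s)+tN(s).
\]
The \emph{strip} of half-width $a$ about $\gamma$ is $\Omega$ with the metric
pulled back by $p$. We call it \emph{bent} if $\kappa$ is not almost everywhere
zero. As in~\cite{LL}, we do not require $p$ to be injective.

\begin{definition}
Let $B\in\R$, and let $A$ be a real $1$-form with $dA=B\,d\Omega$, where
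$d\Omega$ is the area form. Let $H_B$ be the Dirichlet magnetic Laplacian,
whose quadratic form is
\[
q(u)=\int_\Omega|du-iuA|^2\,d\Omega .
\]
We write $\sigma_0$ for the bottom of its spectrum and $\sigma_{\rm ess}$ for
the bottom of its essential spectrum. We write $E=E(B)$ for the first Dirichlet
eigenvalue of $-d^2/dt^2+B^2t^2$ on $(-a,a)$.
\end{definition}

The number $E$ is the bottom of the spectrum of the straight strip. If
$\sigma_0<\sigma_{\rm ess}$, then $\sigma_0$ is an isolated eigenvalue of
finite multiplicity, and we say that the ground state exists. Without a field,
the situation is well understood.

\begin{thm}[Goldstone--Jaffe~\cite{GJ}, Duclos--Exner~\cite{DE},
Krej\v{c}i\v{r}{\'\i}k--K\v{r}\'{\i}\v{z}~\cite{KK}]
Let $B=0$. If the strip is bent and $\kappa\to0$ at infinity, then
$\sigma_0<\pi^2/(4a^2)=\sigma_{\rm ess}$.
\end{thm}

A magnetic field can destroy this effect. Ekholm and
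Kova\v{r}{\'\i}k~\cite{EK} showed that a compactly supported field gives a
Hardy inequality in the straight strip, so that a slight local bend no longer
binds. A uniform field raises both $\sigma_0$ and $\sigma_{\rm ess}$, and it is
not evident which rises faster. The question goes back to Duclos and
Exner~\cite{DE}, and the conjecture attributed to them in~\cite{BLRR} is that a
sufficiently strong uniform field removes the discrete spectrum.

The closest earlier work is that of Bon-Lavigne, Le Treust, Raymond, and
Royer~\cite{BLRR}, who showed that this conjecture fails for certain strips.
They proved that bound states exist for all sufficiently large $B$ under
hypotheses on the \emph{torsion function} $\tau$, the bounded solution of
\[
-\Delta\tau=1\ \text{ in }\Omega,\qquad \tau=0\ \text{ on }\pa\Omega .
\]
Their main hypothesis is that the maximum of $\tau$ exceeds $a^2/2$, its value
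for the straight strip. They verified the hypotheses for sufficiently thin
strips whose curvature satisfies a nondegeneracy condition. See~\cite{LRR} for
the Dirac operator in the same regime. To our knowledge, it has remained open
whether a uniform field, strong or moderate, can remove the bound states of
\emph{some} bent strip.

Our first result is that it never can.

\begin{theorem}[{\bf Main theorem}]\label{main1}
Let $\Omega$ be a bent strip with $a\|\kappa\|_\infty<1$. Then
\[
\sigma_0<E(B)\qquad\text{for every }B\in\R .
\]
If in addition $\kappa\to0$ at infinity, then $\sigma_{\rm ess}\ge E(B)$, and
the ground state of $H_B$ exists for every $B$.
\end{theorem}

\begin{rem}
Nothing is assumed to be small or large, and no integrability, sign or
nondegeneracy of $\kappa$ is needed. The theorem covers, for example, two
straight arms joined by a circular bend of any angle and any positive inner
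radius. The first assertion also covers periodically bent strips.
\end{rem}

Our second result shows that the torsion inequality required in~\cite{BLRR}
always holds, and that a strong field produces many bound states.

\begin{theorem}\label{main2}
Let $\Omega$ be a bent strip with $a\|\kappa\|_\infty<1$. Then
$\sup\tau>a^2/2$. If in addition $\kappa\to0$ at infinity, then the number of
eigenvalues of $H_B$ below $E(B)$, counted with multiplicity, tends to infinity
as $|B|\to\infty$.
\end{theorem}

We follow the scheme of Lin and Lu~\cite{LL}, which has its origin
in~\cite{GJ,DEK}. One takes the transverse ground state $f(t)$, cuts it off at
negligible cost by parabolicity, and perturbs it to make the energy negative.
When $B=0$ the unperturbed function has zero energy in the limit, and an
infinitesimal perturbation suffices. When $B\ne0$ the field adds a positive
term which has to be overcome (Remark~\ref{rem51}). We therefore use a finite
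perturbation: we write $f$ as a function of the torsion function of the
straight strip, and substitute the torsion function of the bent strip. The
energy then becomes the integral of a function $G(\tau)$. The two new
ingredients are that $G$ is concave for every $B$ (Lemma~\ref{concave}), and a
comparison theorem for concave functions of $\tau$ (Proposition~\ref{compare}).

Test functions with prescribed level lines go back to P\'olya and
Szeg\H{o}~\cite{PS}. The level lines of the torsion function were used by
Kohler-Jobin~\cite{KJ} and, for the magnetic Neumann problem, by Colbois,
L\'ena, Provenzano, and Savo~\cite{CLPS}. The role of $\tau$ in the Dirichlet
problem with a strong field is known from~\cite{EKP,HS,BLRR}. Our comparison
theorem is proved by a verification argument of the classical Hamilton--Jacobi
type.

\smallskip

In \S2 we collect the basic properties of strips, and in \S3 we bound the
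essential spectrum from below. In \S4 we introduce the cutoff functions and
prove the comparison theorem. Theorem~\ref{main1} is proved in \S5 and
Theorem~\ref{main2} in \S6.

\smallskip

We close with a question that our method does not answer.

\begin{it}
Let $\gamma$ be a bent, asymptotically straight curve lying in a plane of
$\R^3$. Does a tube of circular cross-section about $\gamma$ have a ground
state in every uniform field perpendicular to that plane?
\end{it}

\section{Geometry of quantum strips}

We orient $N$ so that $(\gamma',N)$ is a positive frame and
$\gamma''=\kappa N$. The two assumptions on the curve are the following.

\begin{enumerate}
\item[{\bf A1).}] $a\|\kappa\|_\infty\le C_0<1$.
\item[{\bf A2).}] $\|\kappa\|_{L^\infty(\{|s|>R\})}\to0$ as $R\to\infty$.
\end{enumerate}

Assumption A1) is in force throughout, while A2) is used only for the essential
spectrum. Complex conjugation changes the sign of $B$, so from now on $B\ge0$.

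The metric and the area form of $\Omega$ are
\[
(1-\kappa t)^2ds^2+dt^2,\qquad d\Omega=(1-\kappa t)\,ds\,dt .
\]
By A1) and the inverse function theorem for Lipschitz maps, $p$ is locally
bi-Lipschitz. Its restrictions to small open sets are isometric charts, which
we call \emph{flat charts}. They make $\Omega$ a smooth flat surface. Gradients
and norms refer to the metric above, and integrals over $\Omega$ are taken with
respect to $d\Omega$. We have $|\nabla t|=1$, and we write $\nabla'u$ for the
component of $\nabla u$ orthogonal to $\nabla t$.

Since $\kappa t$ is odd in $t$, for bounded functions $\chi(s)$ of compact
support and $g\in L^1(0,a)$ we have
\begin{equation}\label{even}
\int_\Omega\chi(s)^2g(|t|)=2\int_\R\chi^2\,ds\int_0^ag(x)\,dx .
\end{equation}

Because $\Omega$ is simply connected, the spectrum of $H_B$ does not depend on
the choice of $A$. We fix the bounded potential
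$A=-B(t-\tfrac12\kappa t^2)\,ds$. Then $q$ is the closed form
\begin{equation}\label{form}
q(u)=\iint\left(\frac{|u_s+iB(t-\frac12\kappa t^2)u|^2}{1-\kappa t}
+(1-\kappa t)|u_t|^2\right)ds\,dt,\qquad u\in H^1_0(\Omega).
\end{equation}

Let $f$ be the first transverse eigenfunction:
\begin{equation}\label{ode}
f''=(B^2t^2-E)f,\qquad f(\pm a)=0,\qquad f>0\ \text{ on }(-a,a).
\end{equation}
It is the restriction of an even entire function.

\begin{lemma}\label{straight}
We have
\begin{equation}\label{gap}
E-B\ge\frac{\pi^2}{4a^2}\,e^{-Ba^2}>0 .
\end{equation}
Moreover, if $\kappa=0$, then $q(u)\ge E\|u\|^2$ for all $u\in H^1_0(\Omega)$.
\end{lemma}

{\bf Proof.} Write $f=e^{-Bt^2/2}v$. Then
\[
(E-B)\int f^2\,dt=\int e^{-Bt^2}v'^2\,dt
\ge\frac{\pi^2}{4a^2}e^{-Ba^2}\int v^2\,dt
\ge\frac{\pi^2}{4a^2}e^{-Ba^2}\int f^2\,dt .
\]
For $\kappa=0$, the Fourier transform in $s$ reduces $q$ to the forms
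$\int(|\phi'|^2+(k+Bt)^2|\phi|^2)\,dt$ on $H^1_0(-a,a)$, with $k\in\R$. Let
$\phi^*\in H^1_0(-a,a)$ be the symmetric decreasing rearrangement of $|\phi|$.
It has the same $L^2$ norm as $\phi$. The P\'olya--Szeg\H{o} and
Hardy--Littlewood inequalities give
\[
\int(\phi^*)'^2\le\int|\phi'|^2,\qquad
\int B^2t^2(\phi^*)^2\le\int(k+Bt)^2|\phi|^2 .
\]
So each of these forms is bounded below by $E\int|\phi|^2$.
\qed

\section{Lower bound of the essential spectrum}

\begin{theorem}\label{thm31}
If A1) and A2) hold, then $\sigma_{\rm ess}\ge E$.
\end{theorem}

{\bf Proof.} Let $\eps>0$ be small, and choose $R$ such that $|\kappa|\le\eps$
for $|s|>R$. If $u\in H^1_0(\Omega)$ vanishes for $|s|\le R$, then
\[
|u_s+iB(t-\tfrac12\kappa t^2)u|^2\ge(1-\eps)|u_s+iBtu|^2
-\tfrac14\eps B^2a^4|u|^2 .
\]
By~\eqref{form} and Lemma~\ref{straight},
\begin{equation}\label{far}
q(u)\ge(E-C\eps)\|u\|^2,
\end{equation}
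where $C$ does not depend on $\eps$.

Let $\lambda$ belong to the essential spectrum. Choose normalized $u_n$ that
tend weakly to zero and satisfy $(H_B-\lambda)u_n\to0$. They are bounded in
$H^1$, so they tend to zero in $L^2(\{|s|<R+1\})$ by Rellich's theorem. Let
$\xi(s)$ be a real Lipschitz function equal to $0$ for $|s|\le R$ and to $1$
for $|s|\ge R+1$. Then $\|\xi u_n\|\to1$, and
\[
q(\xi u_n)={\rm Re}\,(H_Bu_n,\xi^2u_n)+\int_\Omega|\nabla\xi|^2|u_n|^2
\to\lambda .
\]
By~\eqref{far}, $\lambda\ge E-C\eps$. Now let $\eps\to0$.
\qed

\section{Parabolicity and the torsion function}

By a \emph{cutoff} we mean a Lipschitz function $\chi=\chi(s)$ of compact
support with $0\le\chi\le1$. The curve $\gamma$ is a parabolic manifold, and we
use this in the following explicit form. The cutoffs
$\chi_R=\min\{1,(2-|s|/R)_+\}$ increase to $1$ as $R\to\infty$, and
\begin{equation}\label{parabolic}
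\int_\Omega|\nabla\chi_R|^2\le\frac{4a}{(1-C_0)R}\to0 .
\end{equation}

The torsion function of the straight strip and its maximum are
\[
\tau_0(t)=\tfrac12(a^2-t^2),\qquad M=\tfrac12a^2 .
\]

\begin{lemma}\label{torsion}
There is a function $\tau$, smooth in flat charts, such that
$0<\tau\le C(a-|t|)$, $\chi\tau\in H^1_0(\Omega)$ for every cutoff $\chi$, and
\begin{equation}\label{weak}
\int_\Omega\nabla\tau\cdot\nabla\phi=\int_\Omega\phi
\end{equation}
for all $\phi\in H^1_0(\Omega)$ of bounded support. If $\Omega$ is bent, then
$\tau\ne\tau_0$.
\end{lemma}

{\bf Proof.} For a function of $t$ alone,
\begin{equation}\label{radial}
\Delta\psi=\psi''-\frac{\kappa}{1-\kappa t}\,\psi' .
\end{equation}
Let $\beta=1+\|\kappa\|_\infty/(1-C_0)$ and
$\psi(t)=e^{\beta a}(e^{\beta a}-e^{\beta t})$. By~\eqref{radial}, both
$\psi(t)$ and $\psi(-t)$ satisfy $-\Delta\psi\ge1$.

Let $\tau_R$ solve $-\Delta\tau_R=1$ on $(-R,R)\times(-a,a)$ with zero boundary
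values. By the maximum principle, $\tau_R$ increases with $R$, and
$0<\tau_R\le\psi(|t|)\le C(a-|t|)$. Testing the equation with $\chi^2\tau_R$
shows that $\chi\tau_R$ stays bounded in $H^1_0(\Omega)$ as $R\to\infty$. The
limit $\tau$ therefore satisfies~\eqref{weak}, and it is smooth in flat charts
by interior regularity.

Finally, \eqref{radial} gives $-\Delta\tau_0=1-\kappa t/(1-\kappa t)$. Hence
$\tau=\tau_0$ only if $\kappa=0$ almost everywhere.
\qed

\smallskip

We shall test~\eqref{weak} with functions of $\tau$ and $|t|$. Let $\Phi(y,x)$
be a Lipschitz function with $\Phi(0,a)=0$ and $\Phi_y>0$, for which the chain
rule applies to $\Phi(\tau,|t|)$. Evaluate $\Phi$ and its derivatives at
$(y,x)=(\tau,|t|)$, and put
\begin{equation}\label{defect}
D_\Phi=\Phi_y\left|\nabla\tau+\frac{\Phi_x}{2\Phi_y}\nabla|t|\right|^2
\ \ge\ \Phi_y|\nabla'\tau|^2 .
\end{equation}
Since $|\nabla|t||=1$, we have
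$\nabla\tau\cdot\nabla\Phi=D_\Phi-\Phi_x^2/(4\Phi_y)$. For every cutoff $\chi$,
the function $\chi^2\Phi$ lies in $H^1_0(\Omega)$, and
$\nabla\chi\cdot\nabla\tau=\nabla\chi\cdot\nabla'\tau$. So~\eqref{weak} gives
\begin{equation}\label{identity}
\int_\Omega\chi^2D_\Phi=\int_\Omega\chi^2\left(\Phi+\frac{\Phi_x^2}{4\Phi_y}
\right)-2\int_\Omega\chi\,\Phi\,\nabla\chi\cdot\nabla'\tau .
\end{equation}

For $0<\ell<M$, we set
\[
b=\sqrt{a^2-2\ell},\qquad\alpha=(b/a)^3,\qquad
G_\ell(y)=\alpha y-(y-\ell)_+ .
\]
The number $\alpha$ is chosen so that
\begin{equation}\label{meanzero}
\int_0^aG_\ell(\tau_0(x))\,dx=\frac{\alpha a^3}{3}-\frac{b^3}{3}=0 .
\end{equation}

\begin{lemma}\label{bellman}
For each $\ell\in(0,M)$ there are a Lipschitz function $\Phi=\Phi^\ell$ on
$[0,\infty)\times[0,a]$, a bounded function $g$ on $[0,a]$, and a constant
$c_\ell>0$ with the following properties, where derivatives are taken for
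$x\ne b$, and $\Phi_y$ is the right derivative.
\begin{enumerate}
\item $\Phi(0,a)=0$, $\ |\Phi|\le y+3a^2$, and $\Phi_y\ge c_\ell$.
\item If $y\ge\ell$ and $x<b$, then $\Phi_y=1-\alpha$ and $\Phi_x=2x\Phi_y$.
\item $G_\ell(y)+\Phi+\dfrac{\Phi_x^2}{4\Phi_y}\le g(x)$, and
$\displaystyle\int_0^ag\,dx=0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Define
\[
r=\sqrt{a^2-2\min\{y,\ell\}}\in[b,a],\qquad z=2\max\{x,b\}-r,\qquad
\theta(z)=b-\alpha\max\{z,b\},
\]
and
\begin{equation}\label{Phi}
\Phi(y,x)=\int_a^z\theta(w)\,dw
+(1-\alpha)\Big((y-\ell)_++\min\{x,b\}^2-b^2\Big).
\end{equation}
We have $-a\le z\le2a-b$. On this interval,
\begin{equation}\label{theta}
(1-\alpha)b\ \ge\ \theta\ \ge\ b-\alpha(2a-b)
=\frac{b\,(a-b)(a^2+ab-b^2)}{a^3}\ >\ 0 .
\end{equation}
The partial derivatives are
\[
\Phi_y=\begin{cases}\theta(z)/r,&y<\ell,\\1-\alpha,&y\ge\ell,\end{cases}
\qquad\qquad
\Phi_x=\begin{cases}2(1-\alpha)x,&x<b,\\2\theta(z),&x>b.\end{cases}
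\]
This proves (1) and (2), with $c_\ell=(b-\alpha(2a-b))/a$.

Let $P(y,x)$ be the left side of the inequality in (3), and define
$g(x)=P(\tau_0(x),x)$. We must show that $P(\cdot,x)$ is largest at
$y=\tau_0(x)$. For $y\ge\ell$, the function $P$ does not depend on $y$, because
$G_\ell'+\Phi_y=0$ and the last term of $P$ is constant in $y$. For $y<\ell$ we
use the variable $r\in(b,a]$, in which $G_\ell=\alpha(a^2-r^2)/2$. There are
two cases.

\emph{Case $x<b$.} Here $\tau_0(x)>\ell$. For $y<\ell$ we have $z<b$, so
$\theta(z)=(1-\alpha)b$, and the last term of $P$ is $(1-\alpha)x^2r/b$. Hence
$P$ is continuous at $y=\ell$, and
\[
\frac{\pa P}{\pa r}=-\alpha r-(1-\alpha)\frac{b^2-x^2}{b}<0 .
\]
So the maximum of $P$ is its constant value on $y\ge\ell$, which is $g(x)$.

\emph{Case $x>b$.} Here $\tau_0(x)<\ell$, and $y=\tau_0(x)$ corresponds to
$r=x$. For $y<\ell$ the last term of $P$ is $r\,\theta(2x-r)$, so
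\[
\frac{\pa P}{\pa r}=-r\big(\alpha+\theta'(2x-r)\big)
=\begin{cases}0,&r<2x-b,\\-\alpha r,&r>2x-b.\end{cases}
\]
Since $x<2x-b$, we get $P\le g(x)$ for $y<\ell$, with equality when $y$ is
close to $\ell$. For $y\ge\ell$, the last term of $P$ satisfies
\[
\frac{\theta(2x-b)^2}{1-\alpha}\le b\,\theta(2x-b)
\]
by~\eqref{theta}. The right side is the limit of that term as $y$ increases to
$\ell$. Thus $P\le g(x)$ for $y\ge\ell$ as well.

It remains to integrate $g$. In both cases $\Phi_x=2x\Phi_y$ on the curve
$y=\tau_0(x)$. So the Lipschitz function $\phi(x)=\Phi(\tau_0(x),x)$ satisfies
$\phi'=-x\Phi_y+\Phi_x=x\Phi_y$, and
\[
g=G_\ell(\tau_0)+\phi+x^2\Phi_y=G_\ell(\tau_0)+(x\phi)' .
\]
Now $\phi(a)=0$ and~\eqref{meanzero} give $\int_0^ag\,dx=0$.
\qed

\smallskip

The function~\eqref{Phi} is built from Lipschitz, piecewise smooth functions of
one variable by sums and compositions, and $\nabla\tau=0$ almost everywhere on
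$\{\tau=\ell\}$. So the chain rule holds almost everywhere with the above
convention for $\Phi_y$, and~\eqref{identity} applies to $\Phi^\ell$.

We can now state the comparison theorem.

\begin{prop}\label{compare}
Let $\Omega$ be bent. Let $G\in C^1[0,\infty)$ be concave, and of class $C^2$
on $[0,M]$, with
\[
G(0)=0,\qquad G''<0\ \text{ on }(0,M),\qquad\int_0^aG(\tau_0(x))\,dx=0 .
\]
Then there are constants $c,C>0$ and a function $D\ge c|\nabla'\tau|^2$ on
$\Omega$, with $0<\int_\Omega D\le\infty$, such that for every cutoff $\chi$,
\begin{equation}\label{comparison}
\int_\Omega\chi^2G(\tau)\le-\int_\Omega\chi^2D
+C\int_\Omega\chi\,|\nabla\chi|\,|\nabla'\tau| .
\end{equation}
\end{prop}

{\bf Proof.} Let $m=-G''$ on $[0,M]$. By Taylor's formula,
\[
G(y)\le G'(0)\,y-\int_0^M(y-\ell)_+\,m(\ell)\,d\ell\qquad(y\ge0).
\]
Indeed, equality holds for $y\le M$, and for $y>M$ the right side is the
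tangent line of $G$ at $M$. Substitute $y=\tau_0(x)$ and integrate over
$(0,a)$. The hypothesis on $G$ and~\eqref{meanzero} give
$G'(0)=\int_0^M\alpha(\ell)\,m(\ell)\,d\ell$. Therefore
\begin{equation}\label{mixture}
G(y)\le\int_0^MG_\ell(y)\,m(\ell)\,d\ell\qquad(y\ge0).
\end{equation}

Let $D_\ell$ be the function~\eqref{defect} for $\Phi=\Phi^\ell$.
By~\eqref{even} and Lemma~\ref{bellman}(3), $\int_\Omega\chi^2g(|t|)=0$.
Hence~\eqref{identity} and Lemma~\ref{bellman} give
\[
\int_\Omega\chi^2G_\ell(\tau)\le-\int_\Omega\chi^2D_\ell
+2(\sup\tau+3a^2)\int_\Omega\chi\,|\nabla\chi|\,|\nabla'\tau| .
\]
Multiply by $m(\ell)$, integrate in $\ell$, and use~\eqref{mixture}. We
obtain~\eqref{comparison} with
\[
D=\int_0^MD_\ell\,m(\ell)\,d\ell\ \ge\ c\,|\nabla'\tau|^2,\qquad
c=\int_0^Mc_\ell\,m(\ell)\,d\ell>0 .
\]

Since $\tau>0$, each point of $\Omega$ satisfies $\tau\ge\ell$ and $|t|<b$ for
all sufficiently small $\ell$. For these $\ell$, Lemma~\ref{bellman}(2) gives
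\[
D_\ell=(1-\alpha)\,|\nabla\tau+t\nabla t|^2
=(1-\alpha)\,|\nabla(\tau-\tau_0)|^2
\]
at that point. If $D$ vanished almost everywhere, $\tau-\tau_0$ would thus be
constant, and it would be zero by the boundary condition. This contradicts
Lemma~\ref{torsion}.
\qed

\section{The upper bound estimate of $\sigma_0$}

We look for a function on which the form
\[
Q(u)=q(u)-E\|u\|^2
\]
is negative.

\begin{rem}\label{rem51}
The product test functions of the nonmagnetic theory do not suffice, even with
the best phase depending on $s$. Normalize $\int f^2dt=1$ and take
$u=\chi(s)f(t)e^{i\xi(s)}$. Apart from the cost of the cutoff, $Q(u)$ is the
integral against $\chi^2ds$ of
\[
\int_{-a}^a\left(\frac{(\xi'+B(t-\frac12\kappa t^2))^2}{1-\kappa t}
-B^2t^2\right)f^2\,dt .
\]
For small $\kappa$, the minimum of this expression over $\xi'$ is
$\frac14B^2\kappa^2V+O(\kappa^3)$, where $V>0$ is the variance of $t^2$ with
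respect to $f^2dt$.
\end{rem}

We first change the gauge. Let $\tilde A=-B*d\tau$. By~\eqref{weak},
$d\tilde A=B\,d\Omega$ in the sense of distributions. So $A-\tilde A=d\vartheta$
for a real function $\vartheta$, which is of class $H^1$ on each bounded part
of $\Omega$. If $\phi\in H^1_0(\Omega)$ is bounded and has bounded support,
then $e^{i\vartheta}\phi\in H^1_0(\Omega)$ and
\begin{equation}\label{gauge}
q(e^{i\vartheta}\phi)=\int_\Omega|d\phi-i\phi\tilde A|^2 .
\end{equation}
When $\phi$ is real, this reads
\begin{equation}\label{real}
q(e^{i\vartheta}\phi)=\int_\Omega\big(|\nabla\phi|^2
+B^2|\nabla\tau|^2\phi^2\big).
\end{equation}

Since $f$ is even and entire, there is a smooth function $U$ on $[0,M]$ with
\[
f(t)=U(\tau_0(t)).
\]
We have $U(0)=0$, $U(M)=f(0)$, and $U'(M)=-f''(0)=Ef(0)$. We extend $U$ to a
$C^1$ function on $[0,\infty)$ by setting $U(y)=f(0)e^{E(y-M)}$ for $y\ge M$.
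Define
\begin{equation}\label{SG}
S(y)=\int_0^y\big(U'(w)^2+B^2U(w)^2\big)\,dw,\qquad G=S-EU^2 .
\end{equation}

\begin{lemma}\label{concave}
For every $B\ge0$, the function $G$ satisfies the hypotheses of
Proposition~\ref{compare}.
\end{lemma}

{\bf Proof.} The required regularity and $G(0)=0$ are clear. Since
$f'=-tU'(\tau_0)$, integration by parts gives
\[
\int_0^aS(\tau_0)\,dt=\int_0^at^2S'(\tau_0)\,dt
=\int_0^a(f'^2+B^2t^2f^2)\,dt=E\int_0^af^2\,dt .
\]
Thus $\int_0^aG(\tau_0)\,dt=0$. Next,
\begin{equation}\label{Gprime}
G'=U'^2-2EUU'+B^2U^2 .
\end{equation}
For $y\ge M$ this equals $-(E^2-B^2)U^2$, which is decreasing because $E>B$. It
remains to prove that $G''<0$ on $(0,M)$.

Let
\[
\rho(t)=-\frac{f'(t)}{tf(t)}=\frac{U'(\tau_0(t))}{U(\tau_0(t))},\qquad0\le t<a .
\]
Then $\rho(0)=E$, and~\eqref{ode} becomes the Riccati equation
\begin{equation}\label{riccati}
(t\rho)'=E+t^2(\rho^2-B^2).
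\end{equation}
Equivalently,
\[
t\,(\rho(t)-E)=\int_0^tw^2\big(\rho(w)^2-B^2\big)\,dw .
\]
Since $E>B$, it follows that $\rho>E$ on $(0,a)$.
Differentiating~\eqref{riccati}, we get
\[
(t^2\rho')'=2t^2(\rho^2-B^2)+2t\rho\cdot t^2\rho' ,
\]
so $\rho'>0$ on $(0,a)$. The integral equation now yields
\begin{equation}\label{third}
\rho-E\le\tfrac13t^2(\rho^2-B^2).
\end{equation}

We claim that
\begin{equation}\label{key}
0<\rho-E<\sqrt E\,t\,(\rho-B)\qquad(0<t<a).
\end{equation}
If $\sqrt E\,t>1$, this follows from $E>B$. Suppose that $\sqrt E\,t\le1$.
By~\eqref{riccati} we have $(t\rho)'\le E+(t\rho)^2$. Hence
$t\rho\le\sqrt E\tan(\sqrt E\,t)$, and so $\rho\le E\tan1<2E$. Then
$\rho+B<3E$, and~\eqref{third} gives
\[
\rho-E<Et^2(\rho-B)\le\sqrt E\,t\,(\rho-B).
\]
This proves the claim.

By~\eqref{Gprime}, $G'(\tau_0(t))=f^2(\rho^2-2E\rho+B^2)$. We differentiate
this in $t$, using $f'=-t\rho f$ and $t\rho'=E-\rho+t^2(\rho^2-B^2)$. The cubic
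terms in $\rho$ cancel, and we obtain
\begin{align*}
-\frac{t^2\,G''(\tau_0(t))}{2f^2}
&=t^2\big(E\rho^2-2B^2\rho+EB^2\big)-(\rho-E)^2\\
&=Et^2(\rho-B)^2-(\rho-E)^2+2B\rho\,t^2(E-B).
\end{align*}
The right side is positive by~\eqref{key}.
\qed

\begin{theorem}\label{thm51}
If $\Omega$ is bent and satisfies A1), then $\sigma_0<E$.
\end{theorem}

{\bf Proof.} For a cutoff $\chi$, we take the test function
\[
u=e^{i\vartheta}\chi\,U(\tau).
\]
Below, $U$, $S$, $G$ and their derivatives are evaluated at $\tau$. They are
bounded, because $\tau$ is. By~\eqref{real} and~\eqref{SG},
\[
Q(u)=\int_\Omega\chi^2\big(S'|\nabla\tau|^2-EU^2\big)
+2\int_\Omega\chi\,UU'\,\nabla\chi\cdot\nabla'\tau
+\int_\Omega U^2|\nabla\chi|^2 .
\]
Testing~\eqref{weak} with $\chi^2S(\tau)$ gives
\[
\int_\Omega\chi^2S'|\nabla\tau|^2=\int_\Omega\chi^2S
-2\int_\Omega\chi\,S\,\nabla\chi\cdot\nabla'\tau .
\]
Consequently,
\[
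Q(u)=\int_\Omega\chi^2G(\tau)
+2\int_\Omega\chi\,(UU'-S)\,\nabla\chi\cdot\nabla'\tau
+\int_\Omega U^2|\nabla\chi|^2 .
\]
By Lemma~\ref{concave} and Proposition~\ref{compare}, there is a constant
$C_1$, independent of $\chi$, such that
\[
Q(u)\le-\int_\Omega\chi^2D+C_1\int_\Omega\chi\,|\nabla\chi|\,|\nabla'\tau|
+C_1\int_\Omega|\nabla\chi|^2 .
\]
Since $D\ge c|\nabla'\tau|^2$, the Cauchy inequality lets us absorb the middle
term:
\begin{equation}\label{final}
Q(u)\le-\frac12\int_\Omega\chi^2D+C_2\int_\Omega|\nabla\chi|^2 .
\end{equation}
Take $\chi=\chi_R$ and let $R\to\infty$. The first integral increases to
$\int_\Omega D>0$, while the second tends to zero by~\eqref{parabolic}. So
$Q(u)<0$ for large $R$.
\qed

\smallskip

{\bf Proof of Theorem~\ref{main1}.} The first assertion is
Theorem~\ref{thm51}. Under A2), Theorem~\ref{thm31} adds
$E\le\sigma_{\rm ess}$. Then $\sigma_0<\sigma_{\rm ess}$, so $\sigma_0$ is a
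discrete eigenvalue.
\qed

\section{Strong magnetic fields}

We first prove the inequality for the maximum of the torsion function.

\begin{prop}\label{prop61}
If $\Omega$ is bent and satisfies A1), then $\sup\tau>M$.
\end{prop}

{\bf Proof.} Suppose that $\tau\le M$. For $0\le\eps\le1$, let
$r_\eps=\sqrt{a^2+\eps-2\tau}$. For $\eps>0$ we apply~\eqref{identity} to
\[
\Phi(y,x)=2(x-a)+\sqrt{a^2+\eps}-\sqrt{a^2+\eps-2y},\qquad0\le y\le M .
\]
At $(\tau,|t|)$ we have $\Phi_y=1/r_\eps$ and $\Phi_x=2$, so
\[
\Phi+\frac{\Phi_x^2}{4\Phi_y}=2|t|-2a+\sqrt{a^2+\eps}.
\]
Using~\eqref{even}, we get
\[
\int_\Omega\frac{\chi^2}{r_\eps}\,\big|\nabla\tau+r_\eps\nabla|t|\big|^2
\le\big(\sqrt{a^2+\eps}-a\big)\int_\Omega\chi^2
+C\int_\Omega\chi\,|\nabla\chi|\,|\nabla'\tau| ,
\]
with $C$ independent of $\eps$ and $\chi$.

Put $Y=\nabla\tau+r_0\nabla|t|$, so that $|\nabla'\tau|\le|Y|$. We bound
$r_\eps$ in the denominator by $\sqrt{a^2+\eps}$, let $\eps\to0$, and apply the
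Cauchy inequality. This gives
\[
\int_\Omega\chi^2|Y|^2\le a^2C^2\int_\Omega|\nabla\chi|^2 .
\]
By~\eqref{parabolic}, $Y=0$. Thus $\tau$ depends only on $t$, and
$dr_0/dt={\rm sgn}\,t$ wherever $r_0>0$. Since $r_0=a$ at $t=\pm a$, we
conclude that $r_0=|t|$. This means that $\tau=\tau_0$, contrary to
Lemma~\ref{torsion}.
\qed

\smallskip

To count eigenvalues we use holomorphic test functions, as
in~\cite{EKP,HS,BLRR}. Let $z=x_1+ix_2$ be the complex coordinate of the flat
charts. In these charts $\tilde A=B(\pa_2\tau\,dx_1-\pa_1\tau\,dx_2)$. The
operators $\nabla_j=\pa_j-i\tilde A_j$ satisfy
\[
[\nabla_1,\nabla_2]=-iB,\qquad
\nabla_1+i\nabla_2=2e^{B\tau}\pa_{\bar z}\,e^{-B\tau}.
\]
Let $v$ be a Lipschitz function with compact support in $\Omega$, and let
$u=e^{i\vartheta}e^{B\tau}v$. Then~\eqref{gauge} and integration by parts give
the standard identity
\begin{equation}\label{pauli}
q(u)-B\|u\|^2=4\int_\Omega e^{2B\tau}|\pa_{\bar z}v|^2 .
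\end{equation}

{\bf Proof of Theorem~\ref{main2}.} The first assertion is
Proposition~\ref{prop61}. For the second, fix a positive integer $n$. In this
proof, constants are independent of $B$ unless marked otherwise.

By Proposition~\ref{prop61}, there are a number $\delta>0$ and a small disc
$V\subset\Omega$ on which $\tau\ge M+2\delta$. Let $\zeta:\R\to[0,1]$ be a
smooth function that vanishes on $(-\infty,\delta/2]$ and equals $1$ on
$[\delta,\infty)$. By Lemma~\ref{torsion}, the set $\{\tau\ge\delta/2\}$ has
positive distance from $\pa\Omega$. So $|\nabla\tau|$ is bounded on this set,
by the interior gradient estimate on Euclidean discs of a fixed radius.

The Riemann surface $\Omega$ is simply connected, and it carries the positive
nonconstant superharmonic function $\tau$. By the uniformization theorem, there
is a conformal map $w$ of $\Omega$ onto the unit disc. The functions
$w^k\,dw/dz$, for $0\le k<n$, span an $n$-dimensional space $W$ of holomorphic
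functions in $L^2(\Omega)$. No nonzero element of $W$ vanishes identically on
$V$. Hence there is $c>0$ such that $\int_V|h|^2\ge c\|h\|^2$ for all $h\in W$.

For $h\in W$, set
\[
u=e^{i\vartheta}e^{B\tau}\chi_R\,\zeta(\tau)\,h ,
\]
where $R$ is so large that $\chi_R=1$ on $V$. Then
\[
\|u\|^2\ge c\,e^{2B(M+2\delta)}\|h\|^2 .
\]
The gradient of $\zeta(\tau)$ vanishes where $\tau>\delta$. So~\eqref{pauli}
gives
\[
q(u)-B\|u\|^2=\int_\Omega e^{2B\tau}|h|^2\,
\big|\nabla(\chi_R\,\zeta(\tau))\big|^2
\le\big(Ce^{2B\delta}+C_BR^{-2}\big)\|h\|^2 ,
\]
where $C_B$ depends on $B$ but not on $R$. Choose $R$ with $C_BR^{-2}\le1$, and
recall that $2M=a^2$. We obtain an $n$-dimensional space of test functions on
which
\[
\frac{q(u)}{\|u\|^2}\le B+C'e^{-Ba^2}e^{-2B\delta}.
\]
By~\eqref{gap}, the right side is smaller than $E$ once $B$ is large. By
Theorem~\ref{thm31} and the min-max principle, $H_B$ then has at least $n$
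eigenvalues below $E$.
\qed

\end{document}
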